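\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

\title{Division algebras which are not Hopf-Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16K20, 16R20}

\begin{abstract}
Hopf-Galois structures on central division algebras are studied. It is shown that, for every prime $p\geq 5$ and every $r\geq 2$, the generic division algebra of degree $p^r$ over $\QQ$ is not a Hopf-Galois extension of its centre for any Hopf algebra. This answers the Hopf algebra version of the crossed product problem in the negative, already in degree $25$. Over any field of characteristic zero it is proven that, if the generic division algebra of degree $p^r$ is an $H$-Galois extension of a subalgebra with $H$ semisimple, then $\dim H\leq p^2$. In particular, for $r\geq 3$, it is not a Hopf crossed product over any maximal subfield. The proofs use a bound on the nilpotency class of $p$-groups of automorphisms of Galois objects, and require no classification of Hopf algebras. In the opposite direction, in characteristic zero every central division algebra of degree dividing $60$ is found to be a Hopf-Galois extension of its centre.
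\end{abstract}

\maketitle

\section{Introduction}

For several decades it was unknown whether every finite-dimensional central division algebra is a {\em crossed product}, that is, whether it can be built from a Galois field extension and a cocycle. Amitsur \cite{Ami} settled this by proving that the generic division algebra $\UD(\QQ,n)$ is not a crossed product if $n$ is divisible by $8$ or by the square of an odd prime (cf.\ \cite{ABGV} for later developments). The notion of a {\em Hopf-Galois extension} \cite{KreTak}, \cite{Mon} reopens the problem in two ways. One can ask whether a division algebra is always a Hopf-Galois extension of some maximal subfield, as it is when it is a {\em Hopf crossed product} over that subfield. One can also dispense with the subfield and ask whether it is always a Hopf-Galois extension of its centre, or a {\em Galois object}. The latter means that it is obtained by twisting the product of a Hopf algebra by a scalar-valued cocycle.

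Hopf algebras do provide more room than groups. Many field extensions that are not normal are Hopf-Galois \cite{GrePar}. Extending the results of \cite{ACGM}, Meir \cite{Mei} has proven that every central simple algebra is Brauer equivalent to a quotient of a finite-dimensional Hopf algebra. Tensor products of cyclic algebras are Galois objects, and so, as we show below, are all algebras of degree four. Restrictions on the Hopf algebras that can coact on a central division algebra of a given degree in a Galois manner have been found in \cite{CuaEti}. We know of no earlier example of a central simple algebra which is not a Galois object. The difficulty in finding one is that every Hopf algebra of dimension $n^2$, with all of its twisted forms, has to be excluded, and these Hopf algebras are far from being classified.

The purpose of this paper is to show that both questions have negative answers. Let $p\geq 5$ be a prime. Our main result, Theorem~\ref{thm.main}, states that $\UD(\QQ,p^r)$ is not a Galois object of any Hopf algebra whatsoever if $r\geq 2$. It is deduced from Theorem~\ref{thm.ss}, valid over every field $k$ of characteristic zero, by which a subalgebra of $\UD(k,p^r)$ that is a Galois object of a semisimple Hopf algebra has dimension at most $p^2$. The same theorem answers the question about maximal subfields for $r\geq 3$ (Corollary~\ref{cor.ext}).

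The Hopf-algebraic part of the argument is contained in Section~\ref{sec.aut}. There we prove that every $p$-group of automorphisms of a semisimple Hopf algebra of dimension $p^3$ together with a Galois object has nilpotency class at most three, and we derive from this a restriction on the abelian gradings of Galois objects of dimension $p^j$. For commutative Galois objects these automorphism groups are the holomorphs familiar from Greither-Pareigis theory. In that case the class bound is of the kind known for stability groups of series of subgroups, and the restriction is close to a theorem of Featherstonhaugh, Caranti and Childs \cite{FCC} on regular abelian subgroups of holomorphs. The statement about maximal subfields may therefore be known to experts; what is new is the treatment of noncommutative Galois objects. In Section~\ref{sec.spec} we adapt Amitsur's method of comparing two division algebras of Laurent series. The two parts are put together in Section~\ref{sec.main}, where Hopf algebras that are not semisimple are excluded with the help of a theorem of Saltman \cite{Sal} on power-central elements.

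Finally, Section~\ref{sec.small} shows that neither of the hypotheses $r\geq 2$ and $p\geq 5$ can simply be removed from the main theorem. We leave open the case $p=3$ and the case $p=2$, $r\geq 3$. Over ground fields other than $\QQ$ we exclude only semisimple Hopf algebras from coacting with central coinvariants.

\section{Review of Galois objects and generic division algebras}

All fields have characteristic zero, and $\bar F$ denotes an algebraic closure of a field $F$. Algebras are associative and unital, and subalgebras contain the unit. The coproduct, counit and antipode of a Hopf algebra are denoted by $\Delta$, $\varepsilon$ and $S$. For a right coaction we write $\varrho(a)=\sum a\sw0\ot a\sw1$. Our general reference for Hopf algebras is \cite{Mon}.

Let $H$ be a Hopf algebra over $F$ and let $A\neq 0$ be a right $H$-comodule algebra with the subalgebra of coinvariants $B$. One calls $A$ an {\em $H$-Galois extension} of $B$ if the canonical map
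$$
\can: A\ot_BA\to A\ot H,\qquad a\ot b\mapsto \sum ab\sw0\ot b\sw1,
$$
is bijective. If in addition $B=F$, then $A$ is called a {\em Galois object} of $H$. For this it suffices that the same formula define a bijection $A\ot A\to A\ot H$, since $1\ot b-b\ot 1$ is sent to zero for every $b\in B$. A finite-dimensional Galois object has the same dimension as $H$, and $H$ is a Galois object of itself. If $H$ is finite-dimensional, then its antipode is bijective, and $\can$ is bijective precisely when $a\ot b\mapsto \sum a\sw0b\ot a\sw1$ is.

For a Galois object $A$ of $H$, let $\Gamma(H,A)$ be the group of pairs $(\varphi,\psi)$, in which $\varphi$ is a Hopf algebra automorphism of $H$, $\psi$ is an algebra automorphism of $A$, and $\varrho\circ\psi=(\psi\ot\varphi)\circ\varrho$. Since $\can\circ(\psi\ot\psi)=(\psi\ot\varphi)\circ\can$, the map $\psi$ determines $\varphi$. Thus $\Gamma(H,A)$ acts faithfully on $A$.

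The following published results are used throughout.

\begin{theorem}\label{thm.review}
Let $H$ be a finite-dimensional Hopf algebra over $F$.
\begin{enumerate}
\item {\rm (Larson and Radford \cite{LarRad1}, \cite{LarRad2})} $H$ is semisimple if and only if $H^*$ is semisimple, if and only if $\mathrm{Tr}(S^2)\neq 0$. In particular, commutative finite-dimensional Hopf algebras and Hopf subalgebras of semisimple Hopf algebras are semisimple.
\item {\rm (Radford \cite{Rad})} There are group-like elements $g\in H$ and $\alpha\in H^*$ such that, for all $h\in H$,
$$
S^4(h)=\sum \alpha^{-1}(h\sw1)\,g\,h\sw2\,g^{-1}\,\alpha(h\sw3).
$$
\item {\rm (Masuoka \cite{Mas})} If $F=\bar F$ and $H$ is semisimple of dimension $p^j>1$, with $p$ prime, then the central group-like elements of $H^*$ form a non-trivial $p$-group.
\item {\rm (\c{S}tefan \cite{Ste}; Etingof, Nikshych and Ostrik \cite[Theorem~2.31]{ENO})} If $F=\bar F$, then, up to isomorphism, there are only finitely many semisimple Hopf algebras of a given dimension, and each of them has only finitely many Galois objects.
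\end{enumerate}
\end{theorem}

In (4), the result quoted from \cite{ENO} is the finiteness of the number of tensor functors between two fusion categories. It applies because Galois objects correspond to fibre functors on the category of comodules \cite{Ulb}.

Next let $k$ be a field, and let $R$ be the $k$-algebra generated by two generic $n\times n$ matrices. Inverting the non-zero elements of the centre $Z(R)$ one obtains the {\em generic division algebra} $\UD(k,n)$. It has degree $n$ over its centre, which is the field of fractions of $Z(R)$, and $\UD(k,n)\ot_k\bar k=\UD(\bar k,n)$. If $E$ is a central simple algebra of degree $n$ over a field $K\supseteq k$, then substituting any $x\in E^2$ for the generic matrices gives a $k$-algebra map $R\to E$, $d\mapsto d(x)$, which takes $Z(R)$ into $K$. These facts can be found in \cite{Row}. We also need the following theorem.

\begin{theorem}[Saltman \cite{Sal}]\label{thm.saltman}
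Let $p$ be an odd prime such that $p^2$ divides $n$. If $x\in\UD(\QQ,n)$ and $x^p$ is central, then $x$ is central.
\end{theorem}

\section{Automorphisms of Galois objects of prime power dimension}\label{sec.aut}

In this section $k$ is algebraically closed and $p$ is a prime. By a {\em Galois pair} of dimension $p^j$ we mean a pair $(H,A)$, where $H$ is a semisimple Hopf algebra of dimension $p^j$ over $k$ and $A$ is a Galois object of $H$. Our goal is to find out which abelian subgroups can occur together in $\Gamma(H,A)$.

Let $j\geq1$. By Theorem~\ref{thm.review}(3), $H^*$ has a central group-like element $\chi$ of order $p$. Fix a primitive $p$-th root of unity $\zeta\in k$ and put, for $i\in\ZZ/p\ZZ$,
$$
A_i=\Big\{a\in A\;\Big|\;\sum a\sw0\chi(a\sw1)=\zeta^ia\Big\}.
$$
The subspaces $H_i$ of $H$ are defined in the same way.

\begin{lemma}\label{lem.grading}
With this notation:
\begin{enumerate}
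\item $A=\bigoplus_iA_i$, $\varrho(A_i)\subseteq A_i\ot H_i$ and $A_iA_l=A_{i+l}$, for all $i,l$.
\item $(H_0,A_0)$ is a Galois pair of dimension $p^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\tau_A=(\id\ot\chi)\circ\varrho$ is an algebra automorphism of $A$ with $\tau_A^p=\id$, so its eigenspaces $A_i$ form a grading. Coassociativity and the centrality of $\chi$ give
$$
\varrho\circ\tau_A=(\id\ot\tau_H)\circ\varrho=(\tau_A\ot\id)\circ\varrho .
$$
Hence $\varrho(A_i)\subseteq A_i\ot H_i$. Taking $A=H$ we see that each $H_i$ is a subcoalgebra. As $\tau_H$ commutes with $S$ up to inversion, $H_0$ is a Hopf subalgebra, and it is semisimple by Theorem~\ref{thm.review}(1). Since $\chi\neq\varepsilon$, some $H_i$ with $i\neq0$ is non-zero, so it contains an element $h$ with $\varepsilon(h)=1$. The powers of $h$ show that $\varepsilon(H_l)\neq0$ for every $l$.

The canonical map is bijective and respects the direct sum decompositions, so it restricts to bijections
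\begin{equation}\label{eq.pieces}
A_i\ot A_l\longrightarrow A_{i+l}\ot H_l .
\end{equation}
Applying $\id\ot\varepsilon$ we obtain $A_iA_l=A_{i+l}$. In particular all the $A_l$ are non-zero. For $i=0$, comparison of dimensions in \eqref{eq.pieces} gives $\dim H_l=\dim A_0$ for every $l$, whence $\dim H_0=p^{j-1}$. For $i=l=0$, the bijection \eqref{eq.pieces} says that $A_0$ is a Galois object of $H_0$.
\end{proof}

An element $(\varphi,\psi)$ of $\Gamma(H,A)$ with $\chi\circ\varphi=\chi$ preserves both gradings, and so restricts to an element of $\Gamma(H_0,A_0)$. The next lemma controls the kernel of this restriction.

\begin{lemma}\label{lem.kernel}
With the same notation:
\begin{enumerate}
\item There are at most $p^{j-1}$ Hopf algebra automorphisms $\varphi$ of $H$ such that $\chi\circ\varphi=\chi$ and $\varphi|_{H_0}=\id$.
\item There are at most $p$ elements $(\id,\psi)$ of $\Gamma(H,A)$ such that $\psi|_{A_0}=\id$.
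\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\varphi,\psi)\in\Gamma(H,A)$ fix $\chi$ and restrict to the identity on $H_0$ and $A_0$. By Lemma~\ref{lem.grading} we can write $1=\sum_sx_sy_s$ with $x_s\in A_1$ and $y_s\in A_{-1}$. Put $c=\sum_s\psi(x_s)y_s\in A_0$. For $a\in A_1$ we have $y_sa\in A_0$, and therefore
$$
\psi(a)=\sum_s\psi(x_s)y_sa=ca .
$$
The same argument gives $g\in H_0$ such that $\varphi(h)=gh$ for all $h\in H_1$. Since $A_1$ and $H_1$ generate $A$ and $H$, the element $c$ determines $\psi$ and the element $g$ determines $\varphi$. Furthermore, $\varrho(x_s)\in A_1\ot H_1$, so that
$$
\varrho(c)=\sum_s(\psi\ot\varphi)(\varrho(x_s))\,\varrho(y_s)=(c\ot g)\sum_s\varrho(x_s)\varrho(y_s)=c\ot g .
$$

(1) Take $A=H$ and $\psi=\varphi$. Then $c=g\neq 0$, so $g$ is a group-like element of $H_0$. There are at most $\dim H_0$ of these.

(2) Here one can take $g=1$. Thus $c$ is coinvariant, hence a scalar. As $\psi$ is the identity on $A_0=A_1^p$, we have $c^p=1$.
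\end{proof}

\begin{proposition}\label{prop.class}
Let $(H,A)$ be a Galois pair of dimension $p^j$ and let $P$ be a $p$-subgroup of $\Gamma(H,A)$.
\begin{enumerate}
\item The group $\Gamma(H,A)$ is finite.
\item There is a chain of $P$-stable Galois pairs
$$
(H,A)=(H^{(j)},A^{(j)})\supset\dots\supset(H^{(0)},A^{(0)})=(k,k),
$$
in which each term is the degree zero part of the preceding one with respect to a $P$-invariant $\chi$.
\item If $j=3$, then $P$ has nilpotency class at most $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The stabiliser of $\chi$ has finite index, because $H^*$ has only finitely many group-like elements. It maps to $\Gamma(H_0,A_0)$, and the kernel is finite by Lemma~\ref{lem.kernel}. The assertion follows by induction on $j$.

(2) The central group-like elements $\chi$ of $H^*$ with $\chi^p=\varepsilon$ form a non-zero vector space over $\mathbb{F}_p$. The $p$-group $P$ has a non-zero fixed vector in it. Apply Lemma~\ref{lem.grading} to this vector and continue with $(H_0,A_0)$.

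(3) Apply Lemma~\ref{lem.kernel}(1) to the successive terms of the chain. It shows that $P$ acts trivially on $H^{(1)}$, that its image in $\mathrm{Aut}(H^{(2)})$ has order at most $p$, and that its image in $\mathrm{Aut}(H)$ has order at most $p\cdot p^2=p^3$. By Lemma~\ref{lem.kernel}(2), applied to the terms of dimensions $p$ and $p^2$, the elements of $P$ acting trivially on $H^{(2)}$ act on $A^{(2)}$ through a group of order at most $p^2$. Hence the image of $P$ in $\Gamma(H^{(2)},A^{(2)})$ also has order at most $p^3$.

A group of order dividing $p^3$ has class at most $2$. Therefore $[[P,P],P]$ acts trivially both on $H$ and on $A^{(2)}$. By Lemma~\ref{lem.kernel}(2) it has order at most $p$. A normal subgroup of order $p$ in a finite $p$-group is central, so $P$ has class at most $3$.
\end{proof}

To make use of the class bound, recall that a finite $p$-group of class less than $p$ is {\em regular} in the sense of P.\ Hall, and that any two elements $x,y$ of a regular $p$-group satisfy
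\begin{equation}\label{eq.regular}
x^p=y^p\iff(xy^{-1})^p=1,\qquad [x^p,y]=1\iff[x,y^p]=1;
\end{equation}
see \cite[III.10.2 and III.10.6]{Hup}.

\begin{lemma}\label{lem.exponent}
Let $p\geq5$, let $A$ be a semisimple $k$-algebra whose dimension is a power of $p$, and let $P$ be a finite $p$-group of automorphisms of $A$ of class at most $3$. If $P$ has a subgroup $Q$ of exponent dividing $p$ such that $A^Q=k$, then $x^p=1$ for all $x\in P$.
\end{lemma}

\begin{proof}
The sum of a $Q$-orbit of primitive central idempotents belongs to $A^Q=k$. Thus $Q$ permutes the simple components of $A$ transitively. Fix a component $B\simeq M_d(k)$, and note that $d$ is a power of $p$. Let $P_B$ and $Q_B$ be the stabilisers of $B$ in $P$ and $Q$. If $b\in B$ is fixed by $Q_B$, then $\sum_{q\in Q/Q_B}q(b)$ lies in $A^Q$ and has $B$-component $b$. Hence the $Q_B$-invariants of $B$ are scalar matrices.

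Let $\widetilde P\subset\mathrm{SL}_d(k)$ be the inverse image of the image of $P_B$ in $\mathrm{PGL}_d(k)$. It is a finite $p$-group of class at most $4<p$, so it is regular. Let $u\in\widetilde P$, and let $v\in\widetilde P$ represent an element of $Q_B$. Since $v^p$ is a scalar, $[u,v^p]=1$, and \eqref{eq.regular} gives $[u^p,v]=1$. Thus $u^p$ is $Q_B$-invariant, hence a scalar. We conclude that $y^p$ acts trivially on $B$ for every $y\in P_B$.

Now take any $x\in P$. By transitivity, $x=qy$ with $q\in Q$ and $y\in P_B$. The group $P$ is regular and $(xy^{-1})^p=q^p=1$, so $x^p=y^p$ by \eqref{eq.regular}. Therefore $x^p$ acts trivially on $B$. Since $B$ was arbitrary, $x^p=1$.
\end{proof}

\begin{definition}
An abelian subgroup $\Lambda$ of $\Gamma(H,A)$ is said to be {\em fine} if, for every character of $\Lambda$, the corresponding eigenspace in $A$ is one-dimensional and spanned by a unit.
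\end{definition}

If $\Lambda$ is fine, then $|\Lambda|=\dim A$ and $A$ is a twisted group algebra of the character group of $\Lambda$. Any $\Lambda$-stable subalgebra is a twisted group algebra of a subgroup, so it is semisimple by Maschke's theorem. Conjugates of fine subgroups are fine.

\begin{theorem}\label{thm.fine}
Let $p\geq5$ and let $(H,A)$ be a Galois pair of dimension $p^j$. If $\Gamma(H,A)$ contains a fine subgroup $\Lambda_1$ of exponent dividing $p$, and a fine subgroup $\Lambda_2$ generated by two elements, then $j\leq2$.
\end{theorem}

\begin{proof}
Suppose that $j\geq3$. Both subgroups have order $p^j$. After conjugating one of them we may assume that they lie in the same Sylow $p$-subgroup $P$ of the finite group $\Gamma(H,A)$. Proposition~\ref{prop.class} gives a $P$-stable Galois pair $(H',A')$ of dimension $p^3$ inside $(H,A)$, and shows that the image $P'$ of $P$ in $\Gamma(H',A')$ has class at most $3$.

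The algebra $A'$ is $\Lambda_1$-stable, hence semisimple, and its $\Lambda_1$-invariants are scalars. By Lemma~\ref{lem.exponent}, $P'$ has exponent dividing $p$. The image of $\Lambda_2$ in $P'$ is abelian and generated by two elements, so its order is at most $p^2$. But $A'$ is a direct sum of one-dimensional eigenspaces for distinct characters of this image. Thus $\dim A'\leq p^2$, a contradiction.
\end{proof}

\section{Specialisation to algebras of Laurent series}\label{sec.spec}

The field $k$ is still algebraically closed. We now explain how a Hopf-Galois subalgebra of a generic division algebra produces fine subgroups. The first step is Amitsur's specialisation argument, combined with the rigidity of semisimple Hopf algebras.

\begin{lemma}\label{lem.spec}
Let $Z$ be the centre of $\UD(k,n)$, and let $C$ be an $N$-dimensional $Z$-subalgebra of $\UD(k,n)$ which is a Galois object of a semisimple Hopf $Z$-algebra. Then there are a semisimple Hopf algebra $H$ of dimension $N$ over $k$ and a Galois object $A$ of $H$ with the following property. Every central simple algebra $E$ of degree $n$ over a field $K\supseteq k$ contains a subalgebra $C_K$ which is a Galois object of a Hopf $K$-algebra $H_K$, with
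$$
(H_K,C_K)\ot_K\bar K\simeq(H,A)\ot_k\bar K .
$$
\end{lemma}

\begin{proof}
The structure constants of an $N$-dimensional semisimple Hopf algebra together with a Galois object form a $k$-variety $X$. Indeed, the axioms are polynomial equations, while the bijectivity of the canonical map and the non-degeneracy of the trace form of the Hopf algebra are open conditions. The group $\mathrm{GL}_N\times\mathrm{GL}_N$ acts on $X$ by change of bases. By Theorem~\ref{thm.review}(4), $X$ is a union of finitely many locally closed orbits.

Choose a basis $d_1,\dots,d_N$ of $C$ consisting of elements of the algebra $R$ of generic matrices, and any basis of the given Hopf algebra. The resulting $Z$-valued point of $X$ belongs to one of the orbits, say $O$. Let $(H,A)$ be the pair described by a $k$-point of $O$. Since $Z$ is the field of fractions of $Z(R)$, there is a non-zero $z\in Z(R)$ such that our point is a $Z(R)[z^{-1}]$-valued point of $O$.

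Consider the pairs $x\in E^2$ for which $z(x)\neq0$ and $d_1(x),\dots,d_N(x)$ are linearly independent over $K$. They form a Zariski open subset of the $K$-space $E^2$. This subset has points over $\bar K$, since both conditions hold for the generic matrices. As $K$ is infinite, it has a point $x$ over $K$. Substitution of $x$ gives a map $R[z^{-1}]\to E$ which takes $Z(R)[z^{-1}]$ into $K$, and so yields a $K$-point of $O$. This point describes a Hopf algebra $H_K$ and a Galois object, and the latter is isomorphic as an algebra to the span $C_K$ of the $d_i(x)$. Finally, all $\bar K$-points of $O$ describe isomorphic pairs.
\end{proof}

The algebras $E$ to which this will be applied are those of \cite{Ami}. Fix integers $n_1,\dots,n_s\geq2$, put $m=2s$, and let $K=k((t_1))\cdots((t_m))$. The field $\bar K$ is generated over $K$ by the monomials $t^w$, $w\in\QQ^m$. Its Galois group is $\mathcal G=\Hom(\QQ^m/\ZZ^m,k^\times)$, acting by $\sigma(t^w)=\sigma(w)t^w$. Let $E(n_1,\dots,n_s)$ be the tensor product over $K$ of the symbol algebras with generators $u_i,v_i$ and relations
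$$
u_i^{n_i}=t_{2i-1},\qquad v_i^{n_i}=t_{2i},\qquad u_iv_i=\zeta_{n_i}v_iu_i,
$$
where $\zeta_{n_i}$ is a primitive $n_i$-th root of unity. This is the algebra of iterated twisted Laurent series in the $u_i$ and $v_i$. It is a central division $K$-algebra of degree $n_1\cdots n_s$. The exponent of the leading term defines a group homomorphism
$$
\nu:E(n_1,\dots,n_s)^\times\to\bigoplus_{i=1}^s(n_i^{-1}\ZZ)^2\subset\QQ^m
$$
such that $\nu(ct^w)=w$ for all $c\in k^\times$ and $w\in\ZZ^m$ (cf.\ \cite{TigWad}).

\begin{lemma}\label{lem.laurent}
Let $(H,A)$ be a Galois pair over $k$. Suppose that a subalgebra $C$ of $E(n_1,\dots,n_s)$ is a Galois object of a Hopf $K$-algebra $H_K$, and that $(H_K,C)\ot_K\bar K\simeq(H,A)\ot_k\bar K$. Then $\Gamma(H,A)$ has a fine subgroup which is isomorphic to a subgroup of $\bigoplus_i(\ZZ/n_i\ZZ)^2$.
\end{lemma}

\begin{proof}
The group $\Gamma(H,A)$ is the group of $k$-points of an algebraic group, and it is finite by Proposition~\ref{prop.class}. It therefore acquires no new elements over $\bar K$. Transport the Galois action along the given isomorphism. Then $\sigma\in\mathcal G$ acts on $A\ot_k\bar K$ as $\lambda(\sigma)\ot\sigma$, where $\lambda:\mathcal G\to\Gamma(H,A)$ is a continuous homomorphism, and $C$ is identified with the algebra of invariants. The image $\Lambda$ of $\lambda$ is abelian, and its character group is a finite subgroup $W$ of $\QQ^m/\ZZ^m$.

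For $w\in\QQ^m$ whose class lies in $W$, let $A_{[w]}$ be the subspace of $A$ on which each $\lambda(\sigma)$ acts as $\sigma(w)^{-1}$. These subspaces form a $W$-grading of $A$, and $A_{[w]}\ot t^w\subseteq C$. Now $C$ has no zero divisors. Hence $A_{[0]}$ is a finite-dimensional domain over $k$, that is, $A_{[0]}=k$. If $0\neq a\in A_{[w]}$, then $a\ot t^w$ is not nilpotent, so $a^{|W|}$ is a non-zero scalar and $a$ is a unit. It follows that the non-zero components are one-dimensional, and that their degrees form a subgroup of $W$. This subgroup is the whole of $W$, since $\Lambda$ acts faithfully on $A$. Thus $\Lambda$ is fine.

Finally, $(a\ot t^w)^{|W|}$ is a non-zero scalar multiple of $t^{|W|w}$, so $\nu(a\ot t^w)=w$. Therefore $W\subseteq\bigoplus_i(n_i^{-1}\ZZ/\ZZ)^2$, and $\Lambda\simeq W$ is as asserted.
\end{proof}

\section{Hopf-Galois structures on generic division algebras}\label{sec.main}

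In this section $k$ is any field of characteristic zero. Subalgebras of a central division algebra, and Hopf algebras coacting on them, are taken over its centre. The preceding two sections combine to give the following theorem.

\begin{theorem}\label{thm.ss}
Let $p\geq5$ be a prime and let $r\geq1$. If a subalgebra $C$ of $\UD(k,p^r)$ is a Galois object of a semisimple Hopf algebra, then $\dim C\leq p^2$.
\end{theorem}

\begin{proof}
Tensoring everything with $\bar k$ over $k$, we may assume that $k$ is algebraically closed. Since $C$ is a division subalgebra, its dimension divides $p^{2r}$; say $\dim C=p^j$. Let $(H,A)$ be the Galois pair of dimension $p^j$ given by Lemma~\ref{lem.spec}.

The division algebras $E(p,\dots,p)$, with $r$ entries, and $E(p^r)$ both have degree $p^r$. By Lemmas~\ref{lem.spec} and~\ref{lem.laurent}, $\Gamma(H,A)$ has a fine subgroup that embeds in $(\ZZ/p\ZZ)^{2r}$ and a fine subgroup that embeds in $(\ZZ/p^r\ZZ)^2$. The first has exponent dividing $p$ and the second is generated by two elements. Theorem~\ref{thm.fine} gives $j\leq2$.
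\end{proof}

To pass from subalgebras to extensions we use the Miyashita-Ulbrich action \cite{DoiTak}.

\begin{lemma}\label{lem.centraliser}
Let $D$ be a finite-dimensional central division $F$-algebra which is an $H$-Galois extension of a subalgebra $B$. Then the centraliser $C$ of $B$ in $D$ is a Galois object of $(H^*)^{\mathrm{cop}}$.
\end{lemma}

\begin{proof}
The bijectivity of the canonical map and the double centraliser theorem give $\dim H=\dim D/\dim B=\dim C$. Denote this number by $N$. Write $\can^{-1}(1\ot h)=\sum h^{[1]}\ot h^{[2]}$. By \cite{DoiTak}, the formula $x\triangleleft h=\sum h^{[1]}xh^{[2]}$ makes $C$ a right $H$-module algebra. Equivalently, $C$ is a right $(H^*)^{\mathrm{cop}}$-comodule algebra via $x\mapsto\sum_l(x\triangleleft h_l)\ot h^l$, where $h_l$ and $h^l$ are dual bases.

Since $D\ot D^{\mathrm{op}}=\mathrm{End}_F(D)$, the map
$$
D\ot_BD\to\Hom_F(C,D),\qquad a\ot b\mapsto[x\mapsto axb],
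$$
is surjective. Its composite with $\can^{-1}$ sends $a\ot h$ to $x\mapsto a(x\triangleleft h)$. Let $x_1,\dots,x_N$ be a basis of $C$, and let $T\in M_N(C)$ have the entries $T_{li}=x_i\triangleleft h_l$. We have just seen that the rows of $T$ span the left $D$-space $D^N$. Thus $T$ is invertible over $D$, and hence over the division subalgebra $C$. But $T$ is the matrix of the right $C$-linear map $C\ot C\to C\ot H^*$, $x\ot y\mapsto\sum x\sw0y\ot x\sw1$. This map is therefore bijective, and $C$ is a Galois object.
\end{proof}

\begin{corollary}\label{cor.ext}
Let $p\geq5$ be a prime and let $D=\UD(k,p^r)$.
\begin{enumerate}
\item If $D$ is an $H$-Galois extension of a subalgebra and $H$ is semisimple, then $\dim H\leq p^2$.
\item If $r\geq3$, then no maximal subfield of $D$ is a Hopf-Galois extension of the centre, and $D$ is not a Hopf-Galois extension of any maximal subfield. In particular, $D$ is not a Hopf crossed product over a maximal subfield.
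\end{enumerate}
\end{corollary}

\begin{proof}
(1) The Hopf algebra $(H^*)^{\mathrm{cop}}$ is semisimple by Theorem~\ref{thm.review}(1). Apply Lemma~\ref{lem.centraliser} and Theorem~\ref{thm.ss}.

(2) A maximal subfield $L$ has dimension $p^r$ and is its own centraliser. In view of Lemma~\ref{lem.centraliser} it suffices to show that $L$ is not a Galois object of any Hopf algebra $H'$. If it were, then $L\ot H'$ would be generated by the central subalgebra $L\ot1$ and the commutative subalgebra $\varrho(L)$. Thus $H'$ would be commutative, hence semisimple, contrary to Theorem~\ref{thm.ss}. The last statement follows because a crossed product with an invertible cocycle is a Hopf-Galois extension \cite[Theorem~8.2.4]{Mon}.
\end{proof}

It remains to deal with Hopf algebras that are not semisimple. These may vary in continuous families, so Lemma~\ref{lem.spec} is not available for them. Instead, they are detected by their group-like elements.

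\begin{lemma}\label{lem.nonss}
Let $D$ be a central division $F$-algebra of odd degree which is a Galois object of a Hopf algebra $H$. If $H$ is not semisimple, then there is an element $x\in D\setminus F$ with $x^m\in F$ for some $m\geq1$.
\end{lemma}

\begin{proof}
Let $g$ and $\alpha$ be as in Theorem~\ref{thm.review}(2). If $g=1$ and $\alpha=\varepsilon$, then $S^4=\id$. In that case $\mathrm{Tr}(S^2)$ is a sum of an odd number of terms $\pm1$, so it is non-zero and $H$ is semisimple. Hence $g\neq1$ or $\alpha\neq\varepsilon$. Note that both elements have finite order.

Suppose that $\alpha\neq\varepsilon$. Then $\psi=(\id\ot\alpha)\circ\varrho$ is an $F$-algebra automorphism of $D$ of finite order. It is not the identity, for otherwise $\id\ot\alpha$ and $\id\ot\varepsilon$ would agree on the image of $\can$, which is $D\ot H$. By the Skolem-Noether theorem $\psi$ is conjugation by a unit $x$, and $x$ has the required property.

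Suppose that $g\neq1$. The canonical map is an isomorphism of comodules when $H$ coacts on the second factors. Applying its inverse to $1\ot g$, we see that $D$ contains an element $x\neq0$ with $\varrho(x)=x\ot g$. Then $x\notin F$. If $g^m=1$, then $x^m$ is coinvariant and so belongs to $F$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm.main}
Let $p\geq5$ be a prime and let $r\geq2$. Then there is no Hopf algebra $H$ for which $\UD(\QQ,p^r)$ is an $H$-Galois extension of its centre.
\end{theorem}

\begin{proof}
Write $n=p^r$ and $D=\UD(\QQ,n)$, and let $Z$ be the centre of $D$. Suppose that $D$ is a Galois object of $H$. Since $\dim D=p^{2r}>p^2$, Theorem~\ref{thm.ss} shows that $H$ is not semisimple. By Lemma~\ref{lem.nonss}, some non-central element of $D$ has a central power. Passing to a suitable power of that element, we find $x\notin Z$ and a prime $\ell$ such that $b=x^\ell\in Z$. By Theorem~\ref{thm.saltman}, $\ell\neq p$.

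Taking reduced norms gives $\mathrm{Nrd}(x)^\ell=b^n$. As $\ell$ and $n$ are coprime, $b=c^\ell$ for some $c\in Z^\times$. Thus $y=x/c$ satisfies $y^\ell=1$. In the division algebra $D\ot_\QQ\bar\QQ=\UD(\bar\QQ,n)$ this equation reads $\prod_{\omega^\ell=1}(y-\omega)=0$. Hence $y\in\bar\QQ$, so $y$ and $x$ are central. This is a contradiction.
\end{proof}

The ground field enters this proof only through Theorem~\ref{thm.saltman}. The conclusion therefore holds for every $k$ of characteristic zero such that $\UD(k,p^r)$ has no non-central element with a central $p$-th power.

\section{Algebras of small degree}\label{sec.small}

We close with positive results, which indicate the limits of Theorem~\ref{thm.main}. They rest on the following elementary criterion.

\begin{lemma}\label{lem.criterion}
Let $D$ be a central simple $F$-algebra of degree $n$, and let $M$ be a finite commutative subgroup scheme of $\mathrm{PGL}_1(D)$ such that the $M(\bar F)$-invariants of $D\ot\bar F$ are scalars. Then $D$ is a Galois object of the Hopf algebra of functions on $M$.
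\end{lemma}

\begin{proof}
We may assume that $F=\bar F$ and $D=M_n(F)$. The projective representation of $M$ on $F^n$ is completely reducible and has scalar commutant, so it is irreducible. The action of $M$ grades $D$ by the characters of $M$. The kernel of a homogeneous element is an $M$-stable subspace of $F^n$, so every non-zero homogeneous element is a unit. Since the invariants are scalars and $M$ acts faithfully, $D$ is a twisted group algebra of the character group of $M$. For such an algebra the canonical map is bijective.
\end{proof}

\begin{example}\label{ex.cyclic}
A cyclic algebra $D=\bigoplus_{i=0}^{n-1}Lu^i$ is a Galois object. Indeed, $\ZZ/n\ZZ$ acts on it through conjugation by $u$, and $\mu_n$ acts through the displayed grading. The product $\ZZ/n\ZZ\times\mu_n$ acts faithfully with invariants $F$, so Lemma~\ref{lem.criterion} applies.
\end{example}

\begin{example}\label{ex.four}
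Every central simple $F$-algebra $D$ of degree $4$ is a Galois object of a commutative and cocommutative Hopf algebra.
\end{example}

\begin{proof}
By \cite[\S15.D]{KMRT}, there is a central simple algebra $E$ of degree $6$ with an orthogonal involution $\sigma$ such that $\mathrm{PGL}_1(D)\simeq\mathrm{PGO}^+(E,\sigma)$. Over $\bar F$ the involution is adjoint to a quadratic form $q$, and the isomorphism is given by the action on a simple component $M_4(\bar F)$ of the even Clifford algebra $C_0(q)$.

Since $F$ is infinite, $E$ has a symmetric element $y$ with six distinct eigenvalues. Let $M$ be the image in $\mathrm{PGO}^+(E,\sigma)$ of the group scheme of elements $u$ of $F[y]$ with $u^2=1$ and $\mathrm{Nrd}(u)=1$. Over $\bar F$, eigenvectors $e_1,\dots,e_6$ of $y$ form an orthogonal basis, and $M$ consists of the even sign changes in this basis, taken modulo $\pm1$. These act on $C_0(q)$ as conjugation by the products of an even number of distinct $e_i$. Such products span $C_0(q)$, so the $M$-invariants of its simple component are scalars. Now apply Lemma~\ref{lem.criterion}.
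\end{proof}

Example~\ref{ex.four} includes Albert's non-cyclic algebras of degree and exponent four \cite{Alb}. Thus the class of central simple Galois objects is strictly larger than the class of tensor products of cyclic algebras.

\begin{corollary}
Every central division algebra whose degree divides $60$ is a Hopf-Galois extension of its centre.
\end{corollary}

\begin{proof}
A tensor product of Galois objects is a Galois object of the tensor product of the Hopf algebras. By the primary decomposition it therefore suffices to consider the degrees $2$, $3$, $4$ and $5$. Degree $4$ is Example~\ref{ex.four}. Division algebras of degrees $2$ and $3$ are cyclic, the latter by Wedderburn's theorem, and so are those of degree $5$ by a recent theorem of Belmans and Van den Bergh \cite{BelVdB}. These are covered by Example~\ref{ex.cyclic}.
\end{proof}

In particular, $\UD(\QQ,5^r)$, $r\geq 1$, is a Hopf-Galois extension of its centre if and only if $r=1$.

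\end{document}
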